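\documentclass[reqno, letterpaper]{amsart}

\usepackage{amssymb, mathtools, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\setlist[enumerate, 1]{label = \textnormal{(\arabic*)}, ref = \arabic*}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
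\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfp}{\mathsf{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Splitting of unstable fibers]{Splitting of unstable fibers of Lagrangian fibrations over a polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \to B$ be a projective Lagrangian fibration over a polydisc, with no multiple fibers in codimension $1$. We prove that over any smaller polydisc it deforms to Lagrangian fibrations whose codimension $1$ fibers are all semistable. Nothing is assumed about the fibers in higher codimension. This extends Moishezon's splitting theorem for elliptic fibrations to every dimension, and establishes the analog of Sawon's semistability conjecture over polydiscs. The main ingredient is an existence theorem: over any smaller polydisc, every first-order deformation of a polarized Lagrangian fibration is tangent to a convergent one.
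\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Most entries in Kodaira's list of singular fibers do not survive a deformation. Moishezon \cite{moi77} showed that a non-multiple singular fiber of a minimal elliptic fibration breaks into nodal curves once the fibration is perturbed. For example, a cuspidal curve ($\mathrm{II}$) becomes two nodal curves ($\mathrm I_1$), and a fiber of type $\mathrm I_0^*$ becomes six. This is the first step of his study of the topology of elliptic surfaces.

Lagrangian fibrations have a similar list. Their \emph{codimension $1$ fibers}, meaning the general fibers over prime divisors of the base, were described by Matsushita \cite{mat01} and Hwang--Oguiso \cite{ho09, ho11}. Kim \cite{kim26} recently classified them in the wider setting of minimal $\delta$-regular abelian fibrations. A non-multiple singular fiber is either \emph{semistable}, a cycle of $r$ ruled varieties over an abelian variety (type $\mathrm I_r$), or \emph{unstable}, a free quotient $(C \times A)/G$ of the product of an additive Kodaira curve and an abelian variety. One would like to know which of them survive a deformation. Sawon \cite[Conjecture~1]{saw19} conjectured that a very general Lagrangian fibration of a compact hyper-K\"ahler manifold has only semistable fibers in codimension $1$. Lehn \cite[Theorem~5.7]{leh16} and Sawon \cite[Theorem~2]{saw19} excluded the non-reduced curves $C$. Their arguments rest on the second cohomology of the total space, and leave the types $\mathrm{II}$, $\mathrm{III}$, and $\mathrm{IV}$.

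In relative dimension $1$, the local form of this question is answered by perturbing a Weierstrass equation. In higher dimensions even the local form needs a new method. An open subset of the base meets strata of the discriminant of high codimension, and over these strata we have neither a classification of the fibers nor equations for the total space. A perturbation made near a general point of the discriminant has no evident reason to extend across them. Our main theorem answers the question over a polydisc of any size, whatever fibers it contains.

\begin{theorem} \label{thm:main}
Let $f : X \to B$ be a projective Lagrangian fibration over a polydisc $B \subset \CC^n$, possibly $B = \CC^n$. Assume that $f$ has no multiple fibers in codimension $1$. Then for every polydisc $B' \Subset B$ there exists a holomorphic family of projective Lagrangian fibrations
\[ f_\varepsilon : X_\varepsilon \to B' , \qquad \varepsilon \in \Delta , \]
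over a disc $\Delta$, such that $f_0$ is the restriction of $f$ and the following holds for all $\varepsilon \neq 0$.
\begin{enumerate}
\item Every codimension $1$ fiber of $f_\varepsilon$ is semistable.
\item If $f$ has a section, then every singular codimension $1$ fiber of $f_\varepsilon$ has type $\mathrm I_1$.
\end{enumerate}
\end{theorem}

Definitions are collected in \S\ref{sec:setup}. The assumption on multiple fibers is necessary (Example~\ref{ex:multiple}). It holds for compact hyper-K\"ahler manifolds by Kim--Oguiso--Shinder \cite{kos26} and Kamenova--Verbitsky \cite{kamver26}, so we obtain the following.

\begin{corollary} \label{cor:main}
Let $f : X \to \PP^n$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold, and $H \subset \PP^n$ a hyperplane. Over every bounded polydisc in $\PP^n \setminus H$, the fibration $f$ is a limit of Lagrangian fibrations that are semistable in codimension $1$. \qed
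\end{corollary}

The deformations come from our second result. Let $\sigma$ be the symplectic form, $F$ a smooth fiber, and $L$ an $f$-ample line bundle. Set
\[ H^2_0(X) = \ker \big( H^2(X, \CC) \to H^2(F, \CC) \big) . \]
Let $\TT$ be the space of first-order deformations of $(X, \sigma)$ to which $L$ extends and along which the derivative of $[\sigma]$ lies in $H^2_0(X)$. Both conditions are necessary for $(f, L)$ to deform.

\begin{theorem} \label{thm:main 2}
Let $f : X \to B$ be any projective Lagrangian fibration over a polydisc.
\begin{enumerate}
\item \textnormal{(\S\ref{sec:obstruction})} If $X$ has the homotopy type of a finite complex, then there is an exact sequence
\[ \cO(B) \longrightarrow \TT \longrightarrow H^2_0(X) \longrightarrow 0 . \]
\item \textnormal{(\S\ref{sec:existence})} Let $\xi_1, \dots, \xi_g \in \TT$ and let $B' \Subset B$ be a polydisc. Then the restriction of $f$ to $B'$ has a deformation over a polydisc $T \subset \CC^g$ whose Kodaira--Spencer classes at $0$ are the restrictions of $\xi_1, \dots, \xi_g$. A power of $L$ extends to this deformation.
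\end{enumerate}
\end{theorem}

We do not prove Sawon's conjecture itself: the deformations in Corollary~\ref{cor:main} are not claimed to extend over $H$. The corollary shows that an obstruction to the conjecture cannot be found in the neighborhood of a single fiber, however singular, or over any bounded part of an affine chart.

Both kinds of parameters in Theorem~\ref{thm:main 2}(1) have precedents. A function $\Phi \in \cO(B)$ changes the prepotential of the special K\"ahler structure \cite{dm96, fre99}. Over the smooth locus this is classical, and Hwang--Oguiso \cite{ho16} use a potential function to describe principally polarized fibrations near a semistable codimension $1$ fiber. The directions in $H^2_0(X)$ are analogs of the twistor deformations of Kaledin \cite{kal06}; see \cite{kv02} for the formal period map of a non-compact symplectic manifold. The deformation complex of a germ of an integrable system at a point of $X$ is studied in \cite{gvs10}. What Theorem~\ref{thm:main 2} adds is that these deformations exist and converge across arbitrary singular fibers.

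\subsection{Strategy of the proof}
In \S\ref{sec:setup} we recall Matsushita's isomorphism $R^qf_*\cO_X \cong \Omega^q_B$, and read off from Kim's classification how the periods grow near a reduced unstable fiber. In \S\ref{sec:first order} we identify the obstruction to keeping the polarization with the exterior derivative on $B$. The Poincar\'e lemma then gives explicit unobstructed first-order deformations.

In \S\ref{sec:existence} we integrate them. After embedding $X$ in $B \times \bP$ for a product $\bP$ of projective spaces, a Lagrangian fibration is described by finitely many functions on $B$, and our first-order deformations become an evolution equation for these functions. The equation has order two. However, the coordinates of $B$ Poisson commute, and this makes it triangular enough for the abstract Cauchy--Kowalevski theorem to apply.

In \S\ref{sec:splitting} we show that no unstable fiber persists in the resulting family. The directions in $H^2_0(X)$ remove the non-reduced fibers, following the idea of Lehn and Sawon. If a fiber of type $\mathrm{II}$, $\mathrm{III}$, or $\mathrm{IV}$ persisted, a period computation would give a nonzero tangent vector of $B$ annihilated by the differential of every potential $\Phi$. The linear potentials rule this out. We give examples in \S\ref{sec:examples}, and state two auxiliary results in \S\ref{sec:appendix}.

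\section{Lagrangian fibrations and their periods} \label{sec:setup}
We work with complex analytic spaces. A polydisc is centered at the origin and may have infinite radii. We write $b_1, \dots, b_n$ for the coordinates of $B$ and for their pullbacks, $\partial_k$ for $\partial/\partial b_k$, and $X_V$ for $f^{-1}(V)$.

\subsection{Conventions}
Let $(X, \sigma)$ be a holomorphic symplectic manifold. A closed $1$-form $\beta$ defines a vector field $v_\beta$ by $\iota_{v_\beta}\sigma = \beta$. We put $v_h = v_{dh}$, $\{g, h\} = v_g(h)$, and $v_k = v_{b_k}$.

\begin{definition}
A \emph{projective Lagrangian fibration} is a proper surjective morphism $f : X \to B$ with connected fibers from a holomorphic symplectic manifold, which has Lagrangian general fibers and admits an $f$-ample line bundle $L$.

Let $T$ be a polydisc or the spectrum of a local Artinian $\CC$-algebra. A \emph{deformation} of $f$ over $T$ is a flat projective morphism $\cX \to B \times T$, with a relative symplectic form on $\cX/T$ satisfying $\{b_j, b_k\} = 0$, that restricts to $(f, \sigma)$ over $0 \in T$. We denote it again by $f$.
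\end{definition}

A Lagrangian fibration is equidimensional by \cite{mat00}, so it is flat with Cohen--Macaulay fibers. Let $B^\circ \subset B$ be the locus of smooth fibers. These fibers are abelian varieties, polarized by $\theta = c_1(L)|_F$. We say that $f$ has \emph{no multiple fibers in codimension $1$} if the multiplicities of $f^*D$ are coprime for every prime divisor $D \subset B$. Equivalently, every codimension $1$ fiber contains a smooth point of $f$ (\cite[Lemma~2.3.3]{kim26}, after Campana).

Call a polydisc $B' \Subset B$ with radii $r_k$ \emph{admissible} if $(r_k^2)_{k \in I}$ is a regular value of $(|b_k|^2)_{k \in I} : X \to \mathbb R^I$ for every set of indices $I$. By Sard's theorem, almost all radii are admissible. The preimage of $\overline{B'}$ is then a compact manifold with corners, and Ehresmann's theorem gives the following.

\begin{lemma} \label{lem:admissible}
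Let $B'$ be admissible. Then $X_{B'}$ has the homotopy type of a finite complex, and $X_{B'} \subset X_{B''}$ is a homotopy equivalence for every slightly larger polydisc $B''$. A deformation defined over a neighborhood of $\overline{B'}$ becomes a $C^\infty$ product $X_{B'} \times T$ after restricting to $B'$ and shrinking $T$. \qed
\end{lemma}

\subsection{Cohomology of the structure sheaf}
Let $\cX$ be a deformation over $T$, possibly $\cX = X$, and let $\cZ$ be its sheaf of closed relative $1$-forms. The differential $\cO \to \cZ$ induces a map
\[ j : H^1(\cX, \cO) \longrightarrow H^1(\cX, \cZ) . \]
A line bundle $M$ with transition functions $g_{ii'}$ has a class $\lambda_M = [d\log g_{ii'}] \in H^1(\cX, \cZ)$. The pairings $(\beta, h) \mapsto v_\beta(h)$ and $(\beta, \beta') \mapsto \beta'(v_\beta)$ induce cup products
\[ D_\xi : H^q(\cX, \cO) \to H^{q+1}(\cX, \cO) , \qquad \kappa(\xi, \xi') \in H^2(\cX, \cO) \qquad \mbox{for} \quad \xi, \xi' \in H^1(\cX, \cZ) . \]
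The operator $D_\xi$ is an odd derivation. The second pairing is skew, so $\kappa$ is symmetric. The definitions and the Jacobi identity give
\begin{equation} \label{eq:jacobi}
\kappa(\xi, jx) = D_\xi x , \qquad 2 D_\xi^2\, b_k = -v_k \big( \kappa(\xi, \xi) \big) , \qquad D_\xi\, \kappa(\xi, \xi) = 0 .
\end{equation}

Assume that $L$ extends to a relatively ample line bundle on $\cX$, and set $\chi_k = D_{\lambda_L} b_k$. Sending $db_k$ to $\chi_k$ defines a homomorphism of graded algebras
\[ \Omega^\bullet_{B \times T/T} \longrightarrow R^\bullet f_*\cO_\cX , \qquad \alpha \longmapsto \alpha^\sharp . \]
The next lemma is due to Matsushita \cite{mat05} for compact $X$. We include a proof because we need this particular map.

\begin{lemma} \label{lem:matsushita}
The homomorphism $\sharp$ is an isomorphism, and $R^qf_*\cO_\cX$ commutes with base change.
\end{lemma}
\begin{proof}
Suppose first that $T$ is a point. On a smooth fiber, $\chi_k$ is a fixed nonzero multiple of $\iota_{v_k}\theta$. Hence $\sharp$ is an isomorphism over $B^\circ$. Consider the composition with the trace map
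\[ \Omega^n_B \longrightarrow R^nf_*\cO_X \xrightarrow{\ \sigma^n\ } R^nf_*\omega_X \longrightarrow \Omega^n_B . \]
Over $B^\circ$, and so everywhere, it is multiplication by a fixed nonzero multiple of $\int_F \theta^n$. Cup product followed by the trace therefore gives a retraction $R^qf_*\cO_X \to \mathcal Hom(\Omega^{n-q}_B, \Omega^n_B) = \Omega^q_B$ of $\sharp$, up to a constant. Its kernel is torsion. It vanishes because $R^qf_*\omega_X$ is torsion-free \cite{tak95}. All $R^qf_*\cO_X$ are now locally free, so they commute with base change.

For general $T$, the first case shows that the products of the $\chi_k$ form a basis of $H^\bullet(\cO)$ on every fiber of $\cX \to B \times T$. The claim follows from cohomology and base change.
\end{proof}

We call a cocycle \emph{flat} if it takes values in $f^{-1}\cO_{B \times T}$. Sections of this sheaf Poisson commute with each other.

\begin{lemma} \label{lem:flat}
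Assume that $T$ is Artinian, and let $V \subset B^\circ$ be a small ball.
\begin{enumerate}
\item A class in $H^q(\cX, \cO)$ that vanishes over $V$ is zero.
\item Every class in $H^1(\cX_V, \cO)$ is represented by a flat cocycle.
\item If $M$ is a line bundle with $c_1(M) \in H^2_0(X)$, then over $V$ we have $\lambda_M = jx$ for a flat cocycle $x$.
\item Every integral class in $H^2_0(X)$ is the Chern class of a line bundle on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma~\ref{lem:matsushita}, as $B$ is Stein. (2) The map $H^1(F, \CC) \otimes \cO_{V \times T} \to R^1f_*\cO$ is surjective by Hodge theory and Nakayama's lemma. For (3) and (4), note that $H^2(X_V, \ZZ) = H^2(F, \ZZ)$ is torsion-free. Apply the exponential sequence, together with (2) and (1) respectively.
\end{proof}

\subsection{Reduced fibers in codimension 1}
Over $B^\circ$, let $\omega_1, \dots, \omega_n$ be the relative $1$-forms dual to $v_1, \dots, v_n$, and let $\cH = R^1f_*\CC \otimes \cO$. The \emph{period form} of $f$ is
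\[ \omega = \sum_k db_k \otimes [\omega_k] \ \in \ H^0(B^\circ, \Omega^1 \otimes \cH) . \]
Its periods are the differentials of the action variables. Let $\langle -, - \rangle$ be the flat symplectic form on $\cH$ inverse to $\theta$. Since $\sigma$ is closed and $H^{1,0}(F)$ is isotropic, we have
\begin{equation} \label{eq:period relations}
d\omega = 0 , \qquad \langle \omega \wedge \omega \rangle = 0 .
\end{equation}
The following is all that we need from the classification of singular fibers.

\begin{proposition} \label{prop:kodaira}
Let $S \subset B$ be a small disc with coordinate $s$, on which $b_2, \dots, b_n$ are constant. Assume that $S \setminus \{0\} \subset B^\circ$, that the fiber $X_0$ over $s = 0$ is reduced, and that $db_2, \dots, db_n$ are linearly independent at every point of $X_0$. Then one of the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $X_0$ is semistable, and the monodromy on $H^1(F, \CC)$ is unipotent.
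\item $X_0$ is a free quotient of $C \times A$, where $C$ has type $\mathrm{II}$, $\mathrm{III}$, or $\mathrm{IV}$. Put $\ell = 6$, $4$, or $3$, respectively. The monodromy has order $\ell$, with eigenvalues $e^{\pm 2\pi i/\ell}$ of multiplicity $1$ and eigenvalue $1$ of multiplicity $2n-2$. The periods of every $\omega_k$ are $O(|s|^{-1/\ell})$.
\end{enumerate}
\end{proposition}
\begin{proof}
The total space $Y = X_S$ is smooth with trivial canonical bundle. By GAGA, we may view it as a minimal abelian fibration over $\Spec \CC\{s\}$. The neutral component of its N\'eron model $P$ acts on $Y$, and acts freely on the smooth locus of $Y \to S$ \cite[Theorem~2.1.5, Proposition~2.1.6]{kim26}. The fields $v_k$ frame the relative tangent bundle of this locus, so they form a basis of $\operatorname{Lie} P$. The linear part of the central fiber of $P$ has a fixed point on $X_0$, and $v_2, \dots, v_n$ are independent at that point. Hence the linear part has dimension $\le 1$, which means that $Y$ is $\delta$-regular.

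By \cite[Theorems~5.1.1 and 5.2.1]{kim26}, the reduced fiber $X_0$ is either semistable or of the form in (ii). In the first case $P$ is semiabelian, so the monodromy is unipotent. In the second case we use \cite[Propositions~6.2.1--6.2.2, Corollary~6.2.4]{kim26}. The base change $s = \varpi^\ell$ yields an abelian scheme $Q$, and the generator of $\mu_\ell$ that multiplies $\varpi$ by $e^{2\pi i/\ell}$ acts on the Lie algebra of its central fiber with eigenvalues $e^{2\pi i/\ell}, 1, \dots, 1$. This determines the monodromy. Choose a corresponding eigenbasis $v_1', \dots, v_n'$ of $\operatorname{Lie} Q$. By \cite[Theorem~4.2]{edi92} we have $\operatorname{Lie} P = (\operatorname{Lie} Q)^{\mu_\ell}$, and this module has the basis $\varpi v_1', v_2', \dots, v_n'$. Dually, each $\varpi \omega_k$ is a holomorphic relative $1$-form on $Q$, and so has bounded periods.
\end{proof}

\section{First-order deformations} \label{sec:first order}
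Let $\CC[\eta]$ be the ring of dual numbers. By Darboux's theorem, a first-order deformation of $(X, \sigma)$ is glued from products $U_i \times \Spec\CC[\eta]$ by automorphisms $\mathrm{id} + \eta v_{\beta_{ii'}}$. It is classified by its \emph{Kodaira--Spencer class} $\xi = [\beta_{ii'}] \in H^1(X, \cZ)$. We use two standard facts. The connecting map $H^1(X, \cZ) \to H^2(X, \CC)$ sends $\xi$ to the derivative of $[\sigma]$, up to sign. A line bundle $M$ extends if and only if $\kappa(\lambda_M, \xi) = 0$. Therefore
\[ \TT = \big\{ \xi \in H^1(X, \cZ) \ : \ \xi \mbox{ maps into } H^2_0(X) , \quad \kappa(\lambda_L, \xi) = 0 \big\} . \]
This space does not change if we replace $L$ by a power. Kodaira--Spencer classes are defined in the same way relative to a base $T$.

\subsection{Vanishing of obstructions} \label{sec:obstruction}
In this subsection, $\cX$ is a deformation over an Artinian base. We assume that $L$ extends to $\cX$, and that line bundles $M_1, \dots, M_R$ on $\cX$ with $c_1(M_a) \in H^2_0(X)$ are given. For $m \in \CC^R$, define a class $\mu$ and a relative $2$-form $\gamma$ on $B \times T$ by
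\begin{equation} \label{eq:gamma}
\mu = \sum_a m_a \lambda_{M_a} , \qquad \gamma^\sharp = \kappa(\lambda_L, \mu) .
\end{equation}

\begin{lemma} \label{lem:operators}
\begin{enumerate}
\item Each $v_k$ acts as zero on $H^\bullet(\cX, \cO)$.
\item $D_{\lambda_{M_a}} = 0$ and $\kappa(\lambda_{M_a}, \lambda_{M_{a'}}) = 0$ for all $a$ and $a'$.
\item $D_{\lambda_L}(\alpha^\sharp) = (d\alpha)^\sharp$ for every relative form $\alpha$ on $B \times T$.
\item $\gamma$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat}(1), we may check (1) and (2) over a small ball $V \subset B^\circ$. There the algebra $H^\bullet(\cO)$ is generated by classes of flat cocycles, and each $\lambda_{M_a}$ comes from a flat cocycle. All the Poisson brackets in question vanish.

(3) The two sides are odd derivations that agree on functions. Moreover, $D_{\lambda_L}\chi_k = D_{\lambda_L}^2 b_k = 0$ by \eqref{eq:jacobi} and (1).

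(4) Put $\lambda = \lambda_L + x\mu$ for $x \in \CC$. By (2), we have $D_\lambda = D_{\lambda_L}$ and $\kappa(\lambda, \lambda) = \kappa(\lambda_L, \lambda_L) + 2x\gamma^\sharp$. The last identity in \eqref{eq:jacobi} holds for all $x$, so $D_{\lambda_L}\gamma^\sharp = 0$. Now use (3).
\end{proof}

Let $K$ be the homotopy operator of the Poincar\'e lemma on $B$:
\begin{equation} \label{eq:K}
K \big( b^I\, db_j \wedge db_k \big) = \frac{b^I}{|I| + 2}\, (b_j\, db_k - b_k\, db_j) .
\end{equation}
For $m \in \CC^R$ and a \emph{potential} $\Phi \in \cO(B)$, set
\begin{equation} \label{eq:xi}
\alpha = d\Phi - K\gamma , \qquad \xi(m, \Phi) = \mu + j(\alpha^\sharp) \ \in \ H^1(\cX, \cZ) .
\end{equation}

\begin{corollary} \label{cor:unobstructed}
The class $\xi = \xi(m, \Phi)$ satisfies
\[ D_\xi b_k = 0 , \qquad \kappa(\lambda_L, \xi) = 0 , \qquad \kappa(\lambda_{M_a}, \xi) = 0 . \]
\end{corollary}
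\begin{proof}
We have $D_\xi b_k = D_\mu b_k - v_k(\alpha^\sharp) = 0$. Since $\gamma$ is closed, $d\alpha = -\gamma$, and hence $\kappa(\lambda_L, \xi) = \gamma^\sharp + (d\alpha)^\sharp = 0$. The last identity follows from Lemma~\ref{lem:operators}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main 2}(1)]
Take $\cX = X$. By Lemma~\ref{lem:flat}(4), we can choose $M_a$ whose Chern classes span $H^2_0(X)$. The classes $\xi(m, \Phi)$ lie in $\TT$ by Corollary~\ref{cor:unobstructed}, so $\TT \to H^2_0(X)$ is surjective. An element of its kernel has the form $j(\alpha^\sharp)$, and $d\alpha = 0$ by Lemma~\ref{lem:operators}(3). Hence it is $\xi(0, \Phi)$ for some $\Phi$. Note that we have also shown that every element of $\TT$ is of the form $\xi(m, \Phi)$.
\end{proof}

\subsection{Variation of the periods}
The potential can be recovered from the motion of the periods.

\begin{proposition} \label{prop:periods}
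Consider a first-order deformation of $f$ with Kodaira--Spencer class $j(\alpha^\sharp)$, where $\alpha$ is a $1$-form on $B$. Let $\omega + \eta\dot\omega$ be its period form. Then there exists a single-valued section $\zeta \in H^0(B^\circ, \cH)$ such that
\[ \dot\omega = d\zeta , \qquad \langle \zeta, \omega \rangle = c \cdot \alpha , \]
where $c$ is a nonzero constant.
\end{proposition}
\begin{proof}
Present the deformation by symplectic trivializations glued by $\mathrm{id} + \eta v_{h_{ii'}}$, where $h_{ii'}$ represents $\alpha^\sharp$. Over $B^\circ$, the commuting functions $b_k$ are locally part of a Darboux coordinate system. Hence, after refining the cover there, we can change the trivializations by Hamiltonians $s_i$ so that they also respect $f$. The new cocycle $h'_{ii'} = h_{ii'} + s_i - s_{i'}$ commutes with every $b_k$, so it is flat. Its class is a section $\zeta$ of $\cH = R^1f_*(f^{-1}\cO)$ over $B^\circ$, and the image of $\zeta$ in $R^1f_*\cO$ is $\alpha^\sharp$.

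Choose local functions $\vartheta_{k,i}$ with $v_j(\vartheta_{k,i}) = \delta_{jk}$. They are fiberwise primitives of $\omega_k$, so the flat cocycle $\vartheta_{k,i} - \vartheta_{k,i'}$ represents $[\omega_k]$. The new gluing maps are translations by $\eta \sum_k (\partial_k h'_{ii'}) v_k$. They change this cocycle by $\pm\eta\, \partial_k h'_{ii'}$. After adjusting the sign of $\zeta$, this says $\dot\omega = d\zeta$.

Finally, $\langle \zeta, [\omega_k] \rangle$ depends only on the image of $\zeta$ in $H^1(F, \cO)$. This image is a fixed nonzero multiple of $\sum_j \alpha_j\, \iota_{v_j}\theta$, where $\alpha = \sum_j \alpha_j\, db_j$. Since $\langle \iota_{v_j}\theta, [\omega_k] \rangle = \pm\delta_{jk}$, the second formula follows.
\end{proof}

\section{Existence of deformations} \label{sec:existence}
This section proves Theorem~\ref{thm:main 2}(2). We are free to shrink $B$ finitely many times, as long as $B' \Subset B$. Passing to an admissible polydisc, we may write each $\xi_i$ as $\xi(m, \Phi)$ for one collection of line bundles $M_1, \dots, M_R$. Replace $L$ by a power, so that
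\[ L_0 = L , \qquad L_a = L \otimes M_a \quad (1 \le a \le R) \]
are relatively very ample and have no higher cohomology on any fiber. They define a closed immersion
\[ X \subset B \times \bP , \qquad \bP = \prod_{a=0}^R \PP^{N_a} . \]
An \emph{embedded deformation} over an Artinian ring $A$ is a deformation $X_A \subset B \times \bP \times \Spec A$ of $f$. All the $L_a$ extend to it. Hence \eqref{eq:xi} defines a class $\xi(m, \Phi)$ on \emph{every} embedded deformation. We regard this as a vector field on the space of Lagrangian fibrations, and construct its flow.

\subsection{Embedded first-order deformations}
Choose the homogeneous coordinates of each $\PP^{N_a}$ so that no coordinate hyperplane contains an irreducible component of a fiber. A general choice works: the hyperplanes containing a given $n$-dimensional variety have codimension $\ge n+1$, while $\dim B = n$. Let $z_0, z_1, \ldots$ be the Segre monomials, which are sections of $\cO(1) = \bigotimes_a L_a$, and put $U_i = \{z_i \neq 0\}$. Each $z_i$ is a nonzero-divisor on every fiber. Denote the standard affine coordinates of $U_0$ by $y_1, y_2, \ldots$.

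\begin{lemma} \label{lem:embedded}
Let $X_A$ be an embedded deformation, and let $\beta_{ii'}$ be a cocycle for the cover $\{U_i\}$ that represents $\xi = \xi(m, \Phi)$.
\begin{enumerate}
\item There exist sections $w_i$ of $T_{B \times \bP}$ over $X_A \cap U_i$ with $w_i - w_{i'} = v_{\beta_{ii'}}$.
\item For any such $w_i$, the images of the maps $\mathrm{id} + \eta w_i$, with the transported symplectic forms, glue to an embedded deformation over $A[\eta]$. Its Kodaira--Spencer class is $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must show that $v_\beta$ has zero image in $H^1(X_A, \cO)^{\oplus n} \oplus \bigoplus_a H^1(X_A, T_{\PP^{N_a}})$. The first $n$ components are $D_\xi b_k$. Since $H^1(X_A, L_a) = 0$, the Euler sequence embeds $H^1(X_A, T_{\PP^{N_a}})$ into $H^2(X_A, \cO)$, and it sends our class to $\pm\kappa(\lambda_{L_a}, \xi)$. All of these vanish by Corollary~\ref{cor:unobstructed}.

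(2) The differences $w_i - w_{i'}$ are tangent to $X_A$ and preserve $\sigma$. So the images glue to a symplectic deformation with class $\xi$ (this fixes our sign convention for Kodaira--Spencer classes). It is flat over $B \times \Spec A[\eta]$ by the fiberwise criterion. It remains to check that $\{b_j, b_k\} = 0$ on it, and we may do so over a small ball $V \subset B^\circ$. By Lemma~\ref{lem:flat}, over $V$ the class $\xi$ comes from a flat cocycle. Gluing by a flat cocycle preserves the functions $b_k$ of $X_A$, so they extend to commuting functions $b_k'$. The difference $b_k - b_k'$ is $\eta$ times a global function, hence a function of $b_1', \dots, b_n'$. Therefore the $b_k$ commute as well.
\end{proof}

\subsection{Coordinates}
We now describe an embedded deformation by finitely many elements of $\cO(B) \otimes A$.

Fix $e_1 \gg 0$ such that the relevant Hilbert scheme of $\bP$ is closed in a Grassmannian of subspaces of $H^0(\bP, \cO(e_1))$. Write $H^0(\bP, \cO(e_1)) \otimes \cO(B) = I \oplus J$, where $I$ is the module of equations of $X$, and choose bases of $I$ and $J$. The equations of $X_A$ form the graph of a matrix $\varphi : I \otimes A \to J \otimes A$. Let $Z$ be the closed analytic space of pairs $(b, \varphi)$ whose graph belongs to the Hilbert scheme. It contains $B \times \{0\}$.

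Let $\cG$ be a vector bundle on $\bP$. For $e \gg 0$, the bundle $\cG(e)$ has no higher cohomology on the fibers of $f$, and its sections on them lift to $\bP$. Choose elements of $H^0(\bP, \cG(e)) \otimes \cO(B)$ that restrict to a basis of $H^0(X, \cG(e))$. They remain a basis on the universal family over $Z$ near $B \times \{0\}$. Hence a section of $\cG(e)$ on $X_A$ has \emph{coordinates} in $\cO(B) \otimes A$, and the same coordinates define its \emph{lift} to $B \times \bP$. Clearing denominators, we use these terms also for sections of $\cG$ with poles of bounded order along the divisors $z_i = 0$. Only finitely many pairs $(\cG, e)$ will occur, and they do not depend on $A$.

The brackets $\{b_k, y_l\}$ and $\{y_l, y_{l'}\}$ on $X_A$ have poles of order $\le 4$ along $z_0 = 0$. Let $\sfv$ and $\sfp$ be their coordinates, respectively, and let $\sfv^0$ and $\sfp^0$ be the values for $X$. Their lifts define a bivector $\tilde\pi$ on $B \times U_0$ that is polynomial in $y$ and has no $\partial_j \wedge \partial_k$ terms. The embedded deformation is determined by
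\[ u = (\varphi, \ \sfv - \sfv^0) \qquad\mbox{and}\qquad \sfp . \]

\begin{definition}
A function is \emph{regular} if it is a holomorphic function of $(b, u)$ on $B \times \{|u| < \rho\}$ for some $\rho > 0$.
\end{definition}

\begin{lemma} \label{lem:operations}
After shrinking $B$, the following operations are given in coordinates by regular matrices that do not depend on $A$ or $X_A$. All poles are assumed to have bounded order.
\begin{enumerate}
\item Restricting a section from $B \times \bP$ to $X_A$.
\item Dividing a section by a monomial in the $z_i$, when it is divisible.
\item For $\cG = \cO$ or $T_\bP$, finding a $0$-cochain with a prescribed coboundary, when one exists.
\item Sending a $2$-cocycle of $\cO$ to the $2$-form $\gamma$ such that $\gamma^\sharp$ is its class.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matrix is holomorphic on a neighborhood of $B \times \{0\}$ in $Z$. It extends to a regular matrix by Cartan's Theorem~B. In particular, we can multiply sections, or differentiate their lifts with respect to $y$, using only regular coefficients.

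(2) Multiplication by a monomial is injective on every fiber. Apply Lemma~\ref{lem:solver}.

(3) Let $C^\bullet_e$ be the complex of ordered \v Cech cochains of $\cG$ with poles of order $\le e$ along each $z_i$. It is the complex of global sections of the Koszul resolution of $\cG|_{X_A}$ defined by the $z_i^e$. For $e \gg 0$, it is a complex of finite free $\cO(B) \otimes A$-modules with regular differentials, and it computes $H^\bullet(X_A, \cG)$. For $\cG = \cO$, its cohomology is free by Lemma~\ref{lem:matsushita}. For $\cG = T_\bP$, its cohomology in degree $q \ge 1$ is a sum of copies of $H^{q+1}(X_A, \cO)$ by the Euler sequence, so it is also free. In both cases the complex splits. Hence its differentials have constant rank, and every cocycle on $X$ lifts to a cocycle on $X_A$. Apply Lemma~\ref{lem:solver} to $C^0_e \to C^1_e$.

(4) The transition functions $g_{ii'}$ of $L$ are Laurent monomials in $y$. By (1) and (2), the cocycles $\chi_k = -v_k(g_{ii'})/g_{ii'}$ and their cup products have regular coordinates. Consider the map
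\[ \big( \Omega^2(B) \otimes A \big) \oplus C^1_e \longrightarrow C^2_e , \qquad (\gamma, x) \longmapsto \sum_{j<k} \gamma_{jk}\, \chi_j \cup \chi_k + \delta x . \]
By Lemma~\ref{lem:matsushita}, its image consists of all $2$-cocycles and its kernel consists of the $1$-cocycles. Lemma~\ref{lem:solver} applies again.
\end{proof}

\begin{lemma} \label{lem:equations}
There is a finite system of equations
\begin{equation} \label{eq:constraints}
E(b, u, \sfp, \partial u, \partial \sfp) = 0 ,
\end{equation}
polynomial in $\sfp$, $\partial u$, $\partial \sfp$ with regular coefficients, with the following properties.
\begin{enumerate}
\item A pair $(u, \sfp)$ over $A$ that reduces to $(0, \sfp^0)$ comes from an embedded deformation if and only if it satisfies \eqref{eq:constraints}.
\item Let $T$ be a polydisc. A holomorphic solution on a neighborhood of $\overline{B'} \times \{0\}$ in $B \times T$, equal to $(0, \sfp^0)$ at $t = 0$, defines a deformation of $f$ over $B'$ after shrinking $T$.
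\end{enumerate}
\end{lemma}
\begin{proof}
We impose four conditions: $(b, \varphi)$ lies in $Z$; the restriction of $\tilde\pi$ to the resulting subspace is tangent to it; this restriction satisfies the Jacobi identity; and it has no pole along $z_0 = 0$. The first is given by regular equations. The next two ask that finitely many polynomials in $y$ restrict to zero. The last is a divisibility condition, which holds if and only if dividing and multiplying back returns the same section. So all four have the stated form by Lemma~\ref{lem:operations}(1--2). The remaining requirements are smoothness over the parameter space and nondegeneracy of the bivector. They are open conditions that hold on $X$, and $f$ is proper.
\end{proof}

\subsection{The evolution equation}
Fix $(m, \Phi)$. The cocycle $\kappa(\lambda_L, \mu)$ is a combination of brackets of logarithms of monomials in $y$, so it is linear in $\sfp$. By Lemma~\ref{lem:operations}(4), the form $\alpha$ in \eqref{eq:xi} is given by
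\begin{equation} \label{eq:alpha}
\alpha = d\Phi - K \big( \Gamma(b, u)\, \sfp \big) ,
\end{equation}
where $\Gamma$ is a regular matrix, linear in $m$. To count derivatives in the $B$-direction, define three classes of expressions:
\begin{align*}
\cA_0 &= \{ \mbox{polynomials in } \alpha \mbox{ with regular coefficients} \} , \\
\cA_1 &= \{ \mbox{polynomials in } \alpha,\ \partial\alpha,\ \partial u,\ \sfp \mbox{ with regular coefficients} \} , \\
\cA_2 &= \cA_1 + \textstyle\sum_k \cA_1 \cdot \partial_k \cA_1 .
\end{align*}
We have $\partial_k \cA_0 \subset \cA_1$. Each class is preserved by the operations in Lemma~\ref{lem:operations}, and in particular by differentiation with respect to $y$.

\begin{proposition} \label{prop:evolution}
There exist expressions $G \in \cA_1$ and $H \in \cA_2$ with the following property. If $(u, \sfp)$ is an embedded deformation over $A$, then $(u + \eta G,\ \sfp + \eta H)$ is an embedded deformation over $A[\eta]$ with Kodaira--Spencer class $\xi(m, \Phi)$. After substituting \eqref{eq:alpha}, both $G$ and $H$ are linear in $(m, \Phi)$.
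\end{proposition}
\begin{proof}
We carry out Lemma~\ref{lem:embedded} in coordinates. Represent $\xi(m, \Phi)$ by
\[ \beta_{ii'} = \sum_a m_a\, d\log g^a_{ii'} + dh_{ii'} , \qquad h_{ii'} = \sum_k \alpha_k\, \chi_{k, ii'} , \]
where $g^a_{ii'}$ are the monomial transition functions of $M_a$. The coordinates of $h$ lie in $\cA_0$.

The $B$-components of $v_\beta$ are $v_\beta(b_k) = -\beta(v_k)$. The field $v_k$ is vertical, so they involve only $y$-derivatives of $h$ and lie in $\cA_0$. The $\bP$-components are
\[ v_\beta(y_l) = \sum_k (\partial_k h)\, \{b_k, y_l\} + \sum_{l'} \beta(\partial/\partial y_{l'})\, \{y_{l'}, y_l\} , \]
computed with lifts, and they lie in $\cA_1$. Solve $w_i - w_{i'} = v_{\beta_{ii'}}$ by Lemma~\ref{lem:operations}(3), separately for the $B$- and $\bP$-components. Let $w$ be the lift of $w_0$. Then
\[ w(b_k) \in \cA_0 , \qquad w(y_l) \in \cA_1 . \]

It remains to find the coordinates $(\varphi + \eta\dot\varphi,\ \sfv + \eta\dot\sfv,\ \sfp + \eta\dot\sfp)$ of the image of $\mathrm{id} + \eta w$. For $q \in I$, viewed as a polynomial in $y$, we have $\dot\varphi(q) = -w(q + \varphi(q))$ on $X_A$. Hence $\dot\varphi \in \cA_1$. The transported bivector is the restriction of $\tilde\pi - \eta\, \mathcal L_w \tilde\pi$. Therefore $-\dot\sfv$ and $-\dot\sfp$ are the coordinates of
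\begin{align*}
& w\{b_k, y_l\} - \{w(b_k), y_l\} - \{b_k, w(y_l)\} , \\
& w\{y_l, y_{l'}\} - \{w(y_l), y_{l'}\} - \{y_l, w(y_{l'})\} ,
\end{align*}
respectively, where the brackets are those of $\tilde\pi$. In the first line, only $\sfv$ and $w(b_k)$ are differentiated in the $B$-direction, because $\{b_k, -\}$ involves only $y$-derivatives. Hence $\dot\sfv \in \cA_1$. In the second line, $\sfp$ and the $w(y_l)$ are differentiated at most once, and their derivatives appear linearly. Hence $\dot\sfp \in \cA_2$. Set $G = (\dot\varphi, \dot\sfv)$ and $H = \dot\sfp$. Every step is linear in $(m, \Phi)$.
\end{proof}

Consider now the initial value problem
\begin{equation} \label{eq:evolution}
\frac{\partial u}{\partial\varepsilon} = G , \qquad \frac{\partial \sfp}{\partial\varepsilon} = H , \qquad (u, \sfp)|_{\varepsilon = 0} = (0, \sfp^0) ,
\end{equation}
with $\alpha$ given by \eqref{eq:alpha}. It has a unique solution with entries in $\cO(B)[[\varepsilon]]$. The next lemma uses the idea of the $T^1$-lifting principle \cite{ran92, kaw92}.

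\begin{lemma} \label{lem:formal}
The formal solution of \eqref{eq:evolution} satisfies \eqref{eq:constraints}.
\end{lemma}
\begin{proof}
Put $A_k = \CC[\varepsilon]/\varepsilon^{k+1}$. The equations hold over $A_0$. Assume that they hold over $A_k$. The homomorphism
\[ A_{k+1} \longrightarrow A_k[\eta] , \qquad \varepsilon \longmapsto \varepsilon + \eta \]
sends $(u, \sfp)$ to $(u + \eta G,\ \sfp + \eta H)$, which satisfies \eqref{eq:constraints} by Proposition~\ref{prop:evolution}. This homomorphism is injective, since it sends $\varepsilon^{k+1}$ to $(k+1)\varepsilon^k\eta$. Hence the equations hold over $A_{k+1}$.
\end{proof}

\subsection{Convergence}
Rescale the coordinates so that $B'$ is the unit polydisc. This does not change $K$. Choose $1 < r_0 < r_1$ such that $B$ contains the closed polydisc of radius $r_1$. For $1 \le r \le r_1$, let $\cB_r$ be the Banach algebra of power series $\sum c_I b^I$ with finite norm $\sum |c_I| r^{|I|}$. We use three estimates, all uniform in $r$.
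\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The operator $\partial_k : \cB_r \to \cB_{r'}$ has norm $\le 1/(r - r')$ for $r' < r$.
\item The operators $K$ and $\partial_k K$ are bounded on $\cB_r$. Indeed, differentiating \eqref{eq:K} produces a factor of at most $|I| + 1$, which is absorbed by the denominator.
\item By Cauchy's inequalities, a regular function defines a bounded, holomorphic, and Lipschitz map from a small ball $\{\|u\|_r < \rho'\}$ to $\cB_r$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main 2}(2)]
Write $\xi_i = \xi(m^{(i)}, \Phi^{(i)})$. For $t \in \CC^g$ with $|t_i| \le 1$, take $(m, \Phi) = \sum_i t_i (m^{(i)}, \Phi^{(i)})$.

Introduce new unknowns $u_k$ in place of $\partial_k u$, and add to \eqref{eq:evolution} the equations $\partial u_k/\partial\varepsilon = \partial_k G$ with initial value $0$. Put $U = (u,\ u_1, \dots, u_n,\ \sfp - \sfp^0)$. By \eqref{eq:alpha}, (b), and (c), each expression in $\cA_1$ is a bounded, holomorphic, and Lipschitz function of $U$ on a small ball of $\cB_r$, with values in the \emph{same} space $\cB_r$. The enlarged system has the form $dU/d\varepsilon = \Psi(U)$, where every component of $\Psi$ is a sum of terms $G_0$ and $G_1 \cdot \partial_k G_2$ with $G_i \in \cA_1$. By (a), it satisfies the assumptions of Theorem~\ref{thm:CK}, with constants independent of $t$.

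We obtain a holomorphic solution with values in a fixed ball of $\cB_{r_0}$, defined on a disc $|\varepsilon| < \varepsilon_0$ that does not depend on $t$. The enlarged system has only one formal solution, so the Taylor series $\sum_k U^{(k)}(t)\, \varepsilon^k$ of this solution is given by the formal solution of \eqref{eq:evolution}. Since $\Psi$ is linear in $t$, the coefficient $U^{(k)}(t)$ is a homogeneous polynomial of degree $k$. Cauchy's inequalities bound it by a constant times $\varepsilon_0^{-k}$. Hence
\[ U(t) = \sum_{k \ge 1} U^{(k)}(t) \]
converges for $|t_i| < \varepsilon_0$. By Lemma~\ref{lem:formal}, it satisfies \eqref{eq:constraints} on every line through the origin, and thus everywhere. It defines a deformation over $B'$ by Lemma~\ref{lem:equations}(2). Its Kodaira--Spencer classes at $0$ are $\xi_1, \dots, \xi_g$ by Proposition~\ref{prop:evolution}. The line bundle $L_0$ extends because the deformation is embedded.
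\end{proof}

\section{Splitting of unstable fibers} \label{sec:splitting}
We prove Theorem~\ref{thm:main} in this section. Choose polydiscs
\[ B' \Subset B_1 \Subset B_2 \Subset B_3 \Subset B \]
such that $B_2$ is admissible and $X_{B_2} \subset X_{B_3}$ is a homotopy equivalence. Over $B_3$, take the classes $j(db_k^\sharp) \in \TT$ given by the potentials $b_1, \dots, b_n$, together with finitely many classes in $\TT$ whose images span $H^2_0$. Theorem~\ref{thm:main 2} integrates them over a neighborhood of $\overline{B_2}$. Restrict the result to a deformation
\[ f : \cX \longrightarrow B_2 \times T , \]
and from now on write $X$ for $X_{B_2}$. Replacing $L$ by a power, we assume that it extends to $\cX$. By Lemma~\ref{lem:admissible}, we may assume that $\cX$ is a $C^\infty$ product $X \times T$. The fibers of $f$ are Lagrangian, so we have a period map
\[ \wp : T \longrightarrow H^2_0(X) , \qquad t \longmapsto [\sigma_t] . \]
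It is a submersion at $0$, and we may assume that it is so everywhere.

If the original fibration has a section, we may also assume that $\cX \to B_2 \times T$ has one. Indeed, the image of the section is a Stein submanifold of the smooth locus of $f$, so it has a Stein neighborhood in that locus \cite{siu76}. There the coordinate vector fields of $T$ lift to holomorphic vector fields that annihilate the $b_k$. Their flows extend the section over $\overline{B_2}$ for small $t$.

\subsection{Non-reduced fibers}
This subsection adapts the argument of Lehn \cite{leh16} and Sawon \cite{saw19}.

\begin{lemma} \label{lem:irreducible}
For very general $t \in T$, the preimage in $X_t$ of every prime divisor $D \subset B_2$ is irreducible.
\end{lemma}
\begin{proof}
Let $\Lambda \in H_2(X, \ZZ)$ be a class that does not annihilate $H^2_0(X)$. As $\wp$ is a submersion, the condition $\int_\Lambda \sigma_t = 0$ defines a proper analytic subset of $T$. Take $t$ outside these countably many subsets. Then every compact curve in $X_t$ annihilates $H^2_0(X)$, because $\sigma_t$ vanishes on curves.

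Let $W$ be a component of the preimage of $D$. Its class lies in $H^2_0(X)$. Every component dominates $D$ by flatness. If there were a second one, then a general fiber over $D$ would meet $W$ without being contained in it. This fiber is connected and projective, so it would contain a curve with positive intersection number with $W$, a contradiction.
\end{proof}

\begin{proposition} \label{prop:reduced}
Let $\cD \subset B_2 \times T$ be an irreducible hypersurface that is contained in the discriminant and meets $t = 0$. Then the general fiber over $\cD$ is reduced. If $f$ has a section, then this fiber is also irreducible.
\end{proposition}
\begin{proof}
The discriminant contains no slice $B_2 \times \{t\}$. Hence every nonempty slice $\cD_t$ is a divisor, and $\cD \to T$ is open. By assumption, the general fiber over $\cD_0$ contains a smooth point of $f$. The same then holds over a nonempty open subset $\cD' \subset \cD$.

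Take a very general $t$ in the image of $\cD'$, and a component $D \subset \cD_t$ that meets $\cD'$. The preimage of $D$ is irreducible by Lemma~\ref{lem:irreducible}, and it is not contained in the critical locus of $f$. So the general fiber over $D$ is generically reduced. It is reduced because it is Cohen--Macaulay. Reducedness is a Zariski open condition, and the first claim follows.

The irreducible components of the general fibers over $D$ form a connected finite covering of a Zariski open subset of $D$. A section of $f$ passes through exactly one component of each fiber, so in its presence the covering is trivial. This argument applies with any nonempty open subset of $\cD'$ in place of $\cD'$. Hence the constructible locus of reducible fibers is not dense in $\cD$.
\end{proof}

\subsection{Reduced unstable fibers}
We first check that the linear potentials remain available for $t \neq 0$.

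\begin{lemma} \label{lem:frame}
There exists a neighborhood $T_1 \subset T$ of $0$ with the following property. For each $t \in T_1$, there are tangent vectors $\tau_1, \dots, \tau_n$ at $t$ with Kodaira--Spencer classes $j(\alpha_k^\sharp)$, where the $1$-forms $\alpha_1, \dots, \alpha_n$ are linearly independent at every point of $B_1$.
\end{lemma}
\begin{proof}
The tangent vectors at $0$ with classes $j(db_k^\sharp)$ lie in $\ker d\wp$. Extend them to holomorphic vector fields $\tau_k$ on $T$ that are tangent to the fibers of $\wp$. Consider on $\cX$ the exact sequence
\[ 0 \longrightarrow \mathrm{pr}^{-1}\cO_T \longrightarrow \cO \longrightarrow \cZ \longrightarrow 0 . \]
The Kodaira--Spencer class of $\tau_k$ maps to $\pm d\wp(\tau_k) = 0$ in $H^2(\cX, \mathrm{pr}^{-1}\cO_T) = H^2(X, \CC) \otimes \cO(T)$. By Lemma~\ref{lem:matsushita}, it equals $j(\alpha_k^\sharp)$ for a holomorphic relative $1$-form $\alpha_k$ on $B_2 \times T$. At $t = 0$, the difference $\alpha_k^\sharp - db_k^\sharp$ comes from $H^1(X, \CC) = H^1(\cX, \CC)$. Subtracting this class, we may assume that $\alpha_k = db_k$ at $t = 0$. The claim follows from the compactness of $\overline{B_1}$.
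\end{proof}

Shrink $T_1$ so that every component of the discriminant of $\cX \to B_2 \times T$ that meets $\overline{B_1} \times T_1$ also meets $t = 0$.

\begin{proposition} \label{prop:semistable}
Let $\cD \subset B_1 \times T_1$ be an irreducible hypersurface contained in the discriminant. Then the fibers over a nonempty open subset of $\cD$ are semistable.
\end{proposition}
\begin{proof}
Choose a point $o = (b, t)$ at which the discriminant is smooth, equal to $\cD$, and submersive over $T$. By Proposition~\ref{prop:reduced}, we may assume that the fibers near $o$ are reduced. Renumber the coordinates so that near $o$
\[ \cD = \{s = 0\} , \qquad s = b_1 - \psi(b_2, \dots, b_n, t) \]
for a holomorphic function $\psi$. By Sard's theorem, we can move $o$ so that $(b_2, \dots, b_n, t)$ is a submersion on $\cX$ along the fiber over $o$, and hence along all nearby fibers. Proposition~\ref{prop:kodaira} now applies to all small discs in the $s$-direction near $o$. They have the same monodromy. So either all of them are in case (i) and we are done, or all are in case (ii) with the same $\ell \ge 3$. Assume the latter.

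\medskip

Decompose $H^1(F, \CC) = V_0 \oplus \CC x_- \oplus \CC x_+$ into eigenspaces of the monodromy. The invariant part $V_0$ is symplectic of dimension $2n-2$ and orthogonal to $x_\pm$. Normalize $\langle x_-, x_+ \rangle = 1$, and write the relative period form as
\[ \omega = \omega_0 + \omega_- x_- + \omega_+ x_+ . \]
Expand the coefficients in powers of $s^{1/\ell}$. By Proposition~\ref{prop:kodaira}, no exponent is smaller than $-1/\ell$. Since $\omega$ is single-valued, the exponents in the three summands are congruent modulo $\ZZ$ to $0$, $-1/\ell$, and $1/\ell$, after naming $x_\pm$ suitably. As $1/\ell - 1 < -1/\ell$, the forms
\[ \omega_0 , \qquad s^{1/\ell}\omega_- , \qquad s^{-1/\ell}\omega_+ \]
are holomorphic near $o$.

Let $d_B$ be the differential with $t$ fixed. Integrating the $ds$-components of $\omega_\pm$ term by term gives functions
\[ a_- = s^{1 - 1/\ell} g_- , \qquad a_+ = s^{1 + 1/\ell} g_+ , \qquad g_\pm \mbox{ holomorphic near } o . \]
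The form $\omega_\pm - d_B a_\pm$ is closed and has no $ds$-component, so its coefficients are independent of $s$. They also have nontrivial monodromy, so they vanish. Hence $\omega_\pm = d_B a_\pm$. The exponents of $a_-$ and $a_+$ add up to $2$, so on $B \times T$ near $o$,
\begin{equation} \label{eq:vanishing}
da_- \wedge da_+ \ \mbox{ is a holomorphic $2$-form divisible by } s .
\end{equation}
By \eqref{eq:period relations}, we have $\langle \omega_0 \wedge \omega_0 \rangle = -2\, d_B a_- \wedge d_B a_+$, and this vanishes at $o$. In other words, the linear map $\omega_0 : T_bB \to V_0$ at $o$ has isotropic image. Its rank is at most $n-1$, so there exists
\[ 0 \neq \nu \in T_bB \qquad\mbox{with}\qquad \omega_0(\nu) = 0 . \]

Now let $\tau = \tau_k$ and $\alpha = \alpha_k$ be as in Lemma~\ref{lem:frame}. Proposition~\ref{prop:periods}, applied to $X_t$, gives a single-valued section $\zeta = \zeta_0 + \zeta_- x_- + \zeta_+ x_+$ with $d_B\zeta = \tau(\omega)$. Here $\tau$ differentiates with $b$ fixed. The differential of $\zeta_0$ is holomorphic along $s = 0$, so $\zeta_0$ is holomorphic there as well. The functions $\zeta_\pm - \tau(a_\pm)$ are constant and have nontrivial monodromy, so $\zeta_\pm = \tau(a_\pm)$. Therefore
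\[ c \cdot \alpha = \langle \zeta, \omega \rangle = \langle \zeta_0, \omega_0 \rangle + \iota_\tau (da_- \wedge da_+) \qquad\mbox{on } B \times \{t\} \mbox{ near } o . \]
Evaluate this on $\nu$. The first term vanishes by the choice of $\nu$, and the second by \eqref{eq:vanishing}. Hence $\alpha_k(\nu) = 0$ for all $k$, which contradicts Lemma~\ref{lem:frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a point of a fiber \emph{mild} if the fiber is smooth there, or is a hypersurface whose equation has a quadratic part of rank $\ge 2$. This is a Zariski open condition on the $2$-jet of $f$. All points of a semistable fiber are mild. Conversely, a codimension $1$ fiber whose points are all mild is reduced and does not belong to case (ii) of Proposition~\ref{prop:kodaira}, so it is semistable.

Let $\Sigma \subset B_1 \times T_1$ be the analytic subset over which some point is not mild. If $f$ has a section, add to $\Sigma$ the closure of the locus of reducible fibers. By Propositions~\ref{prop:reduced} and \ref{prop:semistable}, $\Sigma$ has codimension $\ge 2$.

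Take a disc $\Delta \subset T_1$ centered at $0$ on a very general line. Then $\Sigma \cap (B_1 \times \Delta)$ has dimension $\le n-1$. Away from $0 \in \Delta$ this holds by the choice of the line, and over $0$ it holds because $\Sigma$ lies in the discriminant. Only finitely many components of this set meet a given compact neighborhood of $\overline{B'} \times \{0\}$. Shrink $\Delta$ to avoid those that lie in a slice $\varepsilon \neq 0$. Then $\Sigma \cap (B' \times \{\varepsilon\})$ has dimension $\le n-2$ for every $\varepsilon \neq 0$. The restriction of $\cX$ to $B' \times \Delta$ is the desired family.
\end{proof}

\section{Examples} \label{sec:examples}

\begin{example}[A cusp]
Let $X \to \CC$ be the Weierstrass fibration $y^2 = x^3 + b$ with $\sigma = dx \wedge dy$. We have $H^2_0(X) = 0$, so all deformations come from potentials. For the family $y^2 = x^3 + \varepsilon x + b$, the section $\zeta$ of Proposition~\ref{prop:periods} is a constant multiple of $[x\,dx/y]$. Its pairing with $[dx/y]$ is a nonzero constant by Legendre's relation. Thus the usual splitting of type $\mathrm{II}$ into two fibers of type $\mathrm I_1$ has a linear potential.
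\end{example}

\begin{example}[Hilbert schemes]
Let $Y \to \CC$ be a minimal elliptic fibration with a section. Then $Y^{[n]} \to \operatorname{Sym}^n\CC = \CC^n$ is a Lagrangian fibration with a section. For $n \ge 2$, it has unstable fibers over the diagonal (see \cite[\S 8]{kim26} for $n = 2$), and each unstable fiber of $Y$ contributes a hyperplane of unstable fibers. These divisors meet in strata of every codimension. By Theorem~\ref{thm:main}, over any bounded polydisc a single deformation replaces all of them by divisors of type $\mathrm I_1$.
\end{example}

\begin{example}[Multiple fibers] \label{ex:multiple}
The following fibration is taken from \cite[\S 6]{ho11}. Let $E$ and $E'$ be elliptic curves and $a \in E'$ a point of order $2$. Let $X$ be the quotient of $E \times \CC \times E' \times \CC$ by the free symplectic involution
\[ (x, s, x', s') \longmapsto (-x, -s, x' + a, s') , \]
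and set $f = (s^2, s')$. The connected \'etale double covering of $X$ is trivial on a smooth fiber. It extends to every small deformation over a smaller polydisc, with the same property. Its Stein factorization is then a connected double covering of that polydisc, so it is branched along a divisor. The fibers over this divisor have even multiplicity. Hence Theorem~\ref{thm:main} fails without the assumption on multiple fibers.
\end{example}

\appendix
\section{Auxiliary results} \label{sec:appendix}

\subsection{Solving linear equations in families}
\begin{lemma} \label{lem:solver}
Let $\delta(b, u)$ be a regular matrix such that $\delta_0 = \delta(b, 0)$ has constant rank on $B$. After shrinking $B$, there exists a regular matrix $S(b, u)$ with the following property. Let $(A, \mathfrak m)$ be a local Artinian algebra, and substitute for $u$ a vector with entries in $\cO(B) \otimes \mathfrak m$. If the reduction map $\ker\delta \to \ker\delta_0$ is surjective, then $\delta S \delta = \delta$.
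\end{lemma}
\begin{proof}
Since $B$ is Stein, the kernel and image of $\delta_0$ have complements. Let $C$ be a complement of the kernel. Choose $S_0$ with image $C$ such that $S_0\delta_0$ is the identity on $C$, and put
\[ S = \big( 1 + S_0(\delta - \delta_0) \big)^{-1} S_0 . \]
For $x \in C \otimes A$ we have $S_0\delta x = (1 + S_0(\delta - \delta_0))x$, so $S\delta x = x$. By the assumption and the nilpotency of $\mathfrak m$, the source of $\delta$ is the sum of $\ker\delta$ and $C \otimes A$. The identity $\delta S \delta = \delta$ holds on both summands.
\end{proof}

\subsection{The abstract Cauchy--Kowalevski theorem}
\begin{theorem}[{\cite{nir72, nis77}}] \label{thm:CK}
Let $(\cB_r)_{1 \le r \le r_1}$ be complex Banach spaces with inclusions $\cB_r \subset \cB_{r'}$ of norm $\le 1$ for $r' < r$. Suppose that for all $r' < r$, a map $\Psi$ sends the ball $\{\|U\|_r < \rho\}$ holomorphically to $\cB_{r'}$ and satisfies
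\[ \|\Psi(U) - \Psi(U')\|_{r'} \le \frac{C\, \|U - U'\|_r}{r - r'} , \qquad \|\Psi(0)\|_{r'} \le \frac{C}{r_1 - r'} . \]
Then there exists $a > 0$, depending only on $C$, $\rho$, and $r_1$, such that the problem $dU/d\varepsilon = \Psi(U)$, $U(0) = 0$ has a solution which, for every $1 < r < r_1$, is holomorphic on $|\varepsilon| < a(r_1 - r)$ with values in the ball $\{\|U\|_r < \rho\}$.
\end{theorem}

\end{document}
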